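\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\newcommand{\aut}{\operatorname{\#Aut}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\fact}{\operatorname{Fact}}
\newcommand{\com}{\operatorname{Comm}}
\newcommand{\NAP}{\operatorname{NAP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Relating two Hopf algebras by labelling series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A basic set-operad has a group of formal series and an incidence
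  Hopf algebra. Chapoton and Livernet have shown that the Hopf algebra
  of functions on the group maps onto the incidence Hopf algebra. We
  give a short proof of this theorem. If the terms of a series are
  labelled in all possible ways, then the product of the group becomes
  a sum over set partitions, and the two coproducts are given by the
  same formula. We also show that the theorem fails for every operad
  which is not basic.
\end{abstract}

\section{Introduction}

The formula of Fa\`a di Bruno expresses the derivatives of a composite
function as a sum over set partitions. In the language of Hopf
algebras, it identifies the functions on the group of formal
diffeomorphisms with the incidence Hopf algebra of the partition
lattices. Both objects have an analogue for a basic set-operad $\PP$.

On one side, partitions whose blocks are decorated by $\PP$ form
posets, due to M\'endez and Yang \cite{MY} and found again by Vallette
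\cite{vallette}. Schmitt's construction \cite{schmitt} turns their
intervals into a Hopf algebra $H_\PP$. On the other side, series of
unlabelled operations of $\PP$ can be substituted into each other.
This gives a group $G_\PP$, studied by van der Laan \cite{vdlaan} and
Chapoton \cite{expon}.

Chapoton and Livernet \cite[Theorem 5.4]{CL} proved that there is a
surjective morphism of Hopf algebras $\QQ[G_\PP]\to H_\PP$. They
compare the structure constants of the two coproducts, for each triple
of isomorphism types. This requires two auxiliary sets, a free group
action on each of them, a bijection between them, and the
decomposition of the automorphism group of a decorated partition as a
semi-direct product.

The purpose of this note is to prove the theorem without computing any
structure constant. We label the terms of a series by a finite set $I$
in all possible ways. To label a composite operation is to choose a
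partition of $I$, to label the outer operation by the blocks, and to
label each inner operation by its block. This remark is Lemma
\ref{labelling}, and it replaces the whole comparison above.
Automorphisms are counted only once, for a single operation, and their
behaviour under composition is never needed.

The closest later work is that of M\'endez and Liendo \cite{ML}; see
also the book \cite{mendez}. They take a sum over factorizations, our
formula (\ref{deltaL}), as the definition of the \emph{natural Hopf
algebra} of an operad, and observe that this algebra maps onto
$H_\PP$. We use the same observation. It does not involve the group:
their introduction mentions $\QQ[G_\PP]$ as an equivalent
construction, with a reference to \cite{CL}. That equivalence is where
the symmetry factors lie, and it is what Lemma \ref{labelling}
provides. The idea of the lemma is also known in other settings.
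Labelling is the norm map from coinvariants to invariants, whose
compatibility with composition underlies Fresse's divided power
algebras \cite{fresse,ikonicoff}, and the argument is akin to the
substitution rule for exponential generating series of species
\cite{joyal}. Kock and Weber \cite{KW} handle the symmetry factors of
operads by homotopy cardinality of groupoids. No result of these works
is used below.

Apart from the standard facts that $G_\PP$ is a group and that finite
intervals span a Hopf algebra, everything is proved here. The last
section works out an example for the operad $\NAP$.

\section{Set-operads and posets}

This section fixes notation and reproves the one known property of the
posets that we need (compare \cite[Theorem 3.4]{MY} and
\cite[\S 3.4]{CL}).

\subsection{Set-operads}

A \textbf{set-operad} $\PP$ assigns a set $\PP(I)$ to each finite set
$I$, and a relabelling $p\mapsto\phi\cdot p$ to each bijection $\phi$,
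in a functorial way. It comes with composition maps
\begin{equation*}
  \PP(K)\times\prod_{k\in K}\PP(J_k)\to\PP\Big(\coprod_{k\in K}J_k\Big),
  \qquad (q,(x_k)_k)\mapsto q((x_k)_k),
\end{equation*}
which are associative, unital and compatible with relabelling. All
operads are \textbf{augmented}: $\PP(\emptyset)$ is empty, and
$\PP(I)$ contains only the unit when $\#I=1$. The operad is
\textbf{basic} if $q\mapsto q((x_k)_k)$ is injective for every family
$(x_k)_k$.

We write $[n]=\{1,\dots,n\}$ and $\PP(n)=\PP([n])$. The \textbf{type}
$\langle p\rangle$ of $p\in\PP(I)$ is its class up to relabelling. The
number of permutations of $I$ fixing $p$ depends only on the type
$\alpha$ of $p$, and is denoted by $\aut(p)$ or $\aut(\alpha)$.

\subsection{Posets and factorizations}

An element $x$ of $\Pi(I)$ is a partition $\pi_x$ of $I$ together with
an element $x_B\in\PP(B)$ for each block $B$. We regard $\PP(I)$ as
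the set of elements with one block. The element whose blocks are all
singletons is called $\zero$.

For $a\in\Pi(\pi_x)$, define $a(x)\in\Pi(I)$ as follows: each block
$C$ of $a$ gives the block $\bigcup_{B\in C}B$, decorated by
$a_C((x_B)_{B\in C})$. Identifying the blocks of $a(x)$ with those of
$a$, the operad axioms read
\begin{equation}\label{assoc}
  b(a(x))=(b(a))(x),\qquad \zero(x)=x,\qquad x(\zero)=x.
\end{equation}
Write $x\leq y$ if $y=a(x)$ for some $a$. This is a partial order with
least element $\zero$, by (\ref{assoc}) and because $a(x)$ has fewer
blocks than $x$ unless $a=\zero$.

The set of \textbf{factorizations} of $p\in\PP(I)$ is
\begin{equation*}
  \fact(p)=\{(q,x)\mid x\in\Pi(I),\ q\in\PP(\pi_x),\ q(x)=p\}.
\end{equation*}
We assume throughout that these sets are finite, as they are when
every $\PP(n)$ is finite. For a basic operad, the next lemma shows
that this only asks the intervals $[\zero,p]$ to be finite, which is
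needed to define $H_\PP$.

\begin{lemma}\label{intervals}
  If $\PP$ is basic, the map $(q,x)\mapsto x$ is a bijection from
  $\fact(p)$ to $[\zero,p]$. For $(q,x)\in\fact(p)$, there are
  isomorphisms of posets
  \begin{equation*}
    [\zero,x]\simeq\prod_{B\in\pi_x}[\zero,x_B]
    \qquad\text{and}\qquad [x,p]\simeq[\zero,q].
  \end{equation*}
\end{lemma}

\begin{proof}
  The map is surjective by definition of the order, and injective
  because $\PP$ is basic.

  Composition is performed block by block. So if the partitions of $z$
  and $z'$ refine $\pi_x$, then $z\leq z'$ if and only if
  $z|_B\leq z'|_B$ for all $B\in\pi_x$. Hence $z\mapsto(z|_B)_B$ gives
  the first isomorphism.

  The map $a\mapsto a(x)$ from $\Pi(\pi_x)$ onto $\{y\mid y\geq x\}$
  is injective: $a(x)$ determines the blocks of $a$, and then their
  decorations since $\PP$ is basic. By (\ref{assoc}), the equality
  $a'=b(a)$ is therefore equivalent to $a'(x)=b(a(x))$. Thus this map
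  is an isomorphism of posets, and it sends $\zero$ to $x$ and $q$ to
  $p$.
\end{proof}

\section{Incidence Hopf algebras}

We now define the first Hopf algebra. Let $H$ be the $\QQ$-vector
space with a basis $\FF_Q$ indexed by the isomorphism classes of
finite posets $Q$ having a least element $\zero$ and a greatest
element $\one$. By \cite[Theorem 4.1]{schmitt}, it is a commutative
Hopf algebra for
\begin{equation*}
  \FF_Q\FF_R=\FF_{Q\times R},\qquad
  \Delta\FF_Q=\sum_{x\in Q}\FF_{[\zero,x]}\otimes\FF_{[x,\one]}.
\end{equation*}
The one-point poset is the unit, and the counit vanishes on all other
$\FF_Q$.

For $p\in\PP(I)$, put $\FF_p=\FF_{[\zero,p]}$. This depends only on
the type $\alpha$ of $p$, so we may also write $\FF_\alpha$. Let
$H_\PP$ be the subalgebra of $H$ generated by these elements. When
$\PP$ is basic, Lemma \ref{intervals} gives
\begin{equation}\label{deltaF}
  \Delta\FF_p=\sum_{(q,x)\in\fact(p)}\
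  \Big(\prod_{B\in\pi_x}\FF_{x_B}\Big)\otimes\FF_q.
\end{equation}
So $H_\PP$ is a sub-bialgebra. It is graded by the length of posets
and connected, hence is a Hopf algebra. This is the \textbf{incidence
Hopf algebra} of $\PP$.

\section{Groups from operads}

We turn to the second Hopf algebra, and show that it satisfies the
same formula. The operad need not be basic in this section.

\subsection{Series}

Extend relabelling and composition multilinearly to the vector spaces
$\QQ\PP(I)$, and let $\langle\ \rangle$ be the projection to the
coinvariants. The elements of $G_\PP$ are the series
$g=\sum_{n\geq1}\langle g_n\rangle$, where $g_n\in\QQ\PP(n)$ and $g_1$
is the unit. They form a group \cite{vdlaan,expon} for the product
\begin{equation}\label{product}
  g\times h=\sum_{m\geq1}\ \sum_{n_1,\dots,n_m\geq1}
  \langle g_m(h_{n_1},\dots,h_{n_m})\rangle .
\end{equation}
Its neutral element is the type $\varepsilon$ of the unit.

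Let $\GG_\alpha(g)$ be the coefficient of the type $\alpha$ in $g$, so
that $\GG_\varepsilon=1$. The Hopf algebra $\QQ[G_\PP]$ is the
polynomial algebra on the functions $\GG_\alpha$ for
$\alpha\neq\varepsilon$. Its counit is evaluation at $\varepsilon$. As
in \cite{CL}, the left tensor factor of the coproduct is evaluated on
the inner series:
\begin{equation*}
  (\Delta f)(h,g)=f(g\times h).
\end{equation*}

\subsection{Labelled series}

For $z\in\QQ\PP(K)$ and a nonempty finite set $I$, put
\begin{equation*}
  N_I\langle z\rangle=\sum_{\phi:K\to I}\phi\cdot z\ \in\QQ\PP(I),
\end{equation*}
where $\phi$ runs over all bijections. Relabelling $z$ only permutes
the terms, so $N_I$ is well defined on coinvariants. It vanishes
unless $\#K=\#I$, and therefore extends to series.

Let $\LL_p(g)$ be the coefficient of $p\in\PP(I)$ in $N_I(g)$. For
$r\in\PP(K)$, the number of bijections taking $r$ to $p$ is $\aut(p)$
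if $r$ and $p$ have the same type, and $0$ otherwise. Hence
\begin{equation}\label{LG}
  \LL_p=\aut(p)\,\GG_{\langle p\rangle}.
\end{equation}

\begin{lemma}\label{labelling}
  For $g,h\in G_\PP$, one has
  \begin{equation*}
    N_I(g\times h)=\sum_{\pi}N_\pi(g)\big((N_B(h))_{B\in\pi}\big),
  \end{equation*}
  where $\pi$ runs over the partitions of $I$.
\end{lemma}

\begin{proof}
  By (\ref{product}), the left-hand side is the sum of the terms
  $\phi\cdot\big(g_m(h_{n_1},\dots,h_{n_m})\big)$ over all
  $m,n_1,\dots,n_m\geq1$ and all bijections
  $\phi:[n_1]\sqcup\dots\sqcup[n_m]\to I$. To give these data is the
  same as to give
  \begin{itemize}
  \item a partition $\pi$ of $I$ (the images of the $m$ summands),
  \item a bijection $\sigma:[m]\to\pi$, where $m=\#\pi$ (sending $i$
    to the image of the $i$-th summand),
  \item a bijection $\phi_B:[\#B]\to B$ for each $B\in\pi$ (the
    restrictions of $\phi$).
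  \end{itemize}
  Since composition is compatible with relabelling, the corresponding
  term equals
  \begin{equation*}
    (\sigma\cdot g_{\#\pi})\big((\phi_B\cdot h_{\#B})_{B\in\pi}\big).
  \end{equation*}
  For fixed $\pi$, the bijections $\sigma$ and $\phi_B$ vary
  independently. Summing over them gives
  $N_\pi(g)((N_B(h))_{B\in\pi})$ by multilinearity.
\end{proof}

Take the coefficient of $p$ on both sides of Lemma \ref{labelling}. As
$N_\pi(g)=\sum_q\LL_q(g)\,q$ and $N_B(h)=\sum_{x_B}\LL_{x_B}(h)\,x_B$,
the result is
\begin{equation}\label{deltaL}
  \Delta\LL_p=\sum_{(q,x)\in\fact(p)}\
  \Big(\prod_{B\in\pi_x}\LL_{x_B}\Big)\otimes\LL_q.
\end{equation}

\section{Main theorem}

It only remains to put the two formulas side by side.

\begin{theorem}[Chapoton and Livernet]\label{main}
  Let $\PP$ be a basic set-operad. The assignment
  \begin{equation*}
    \rho:\GG_\alpha\mapsto\frac{\FF_\alpha}{\aut(\alpha)}
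  \end{equation*}
  extends to a surjective morphism of Hopf algebras
  $\QQ[G_\PP]\to H_\PP$. Consequently, $\spec H_\PP$ is a closed
  subgroup of $G_\PP$.
\end{theorem}

\begin{proof}
  The algebra $\QQ[G_\PP]$ is free on the $\GG_\alpha$ with
  $\alpha\neq\varepsilon$, and $\FF_\varepsilon=1$. So $\rho$ extends
  to a morphism of algebras. By (\ref{LG}), it sends $\LL_p$ to
  $\FF_p$, hence is surjective. The $\LL_p$ generate $\QQ[G_\PP]$, so
  $\rho$ respects the coproducts by (\ref{deltaF}) and (\ref{deltaL}).
  It respects the counits, since these vanish on $\LL_p$ and on
  $\FF_p$ whenever $p$ is not a unit. Finally, a morphism of
  bialgebras between Hopf algebras commutes with the antipodes.
\end{proof}

Explicitly, a character $\chi$ of $H_\PP$ is sent to the series
$\sum_\alpha\chi(\FF_\alpha)\,\alpha/\aut(\alpha)$. Here the product
of $\spec H_\PP$ is read from the coproduct with the same convention
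as for $G_\PP$.

For the operad $\com$, there is one type for each $n\geq1$, with $n!$
automorphisms. Then $G_{\com}$ is the group of formal diffeomorphisms
tangent to the identity, $\LL_p$ is the $n$-th derivative at the
origin for $p\in\com(n)$, and (\ref{deltaL}) is the formula of Fa\`a
di Bruno.

\medskip

The map $\rho$ makes sense for any operad, as a morphism of algebras
with values in $H$. Formula (\ref{deltaL}) shows that the hypothesis
of the theorem cannot be weakened.

\begin{proposition}
  If $\rho:\QQ[G_\PP]\to H$ respects the coproducts, then $\PP$ is
  basic.
\end{proposition}

\begin{proof}
  Let $\zeta$ be the character of $H$ which sends every $\FF_Q$ to
  $1$. Applying $\zeta\otimes\zeta$ to
  $(\rho\otimes\rho)\Delta\LL_p=\Delta\FF_p$ gives
  $\#\fact(p)=\#[\zero,p]$. The surjection $(q,x)\mapsto x$ between
  these finite sets is then injective, for every $p$. This says that
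  $q(x)=q'(x)$ implies $q=q'$.
\end{proof}

\section{An example for the $\NAP$ operad}

The set $\NAP(I)$ consists of the rooted trees with vertex set $I$
\cite{livernet}. The tree $q((x_k)_k)$ is obtained by joining the
roots of the trees $x_k$ along the edges of $q$. A factorization of a
tree $t$ is thus the choice of a subtree $q$ containing the root, the
$x_k$ being the components left when the edges of $q$ are erased.

Let $e$ be the tree with two vertices, $\ell$ the path with three
vertices rooted at one end, and $v$ the same path rooted at its
middle. Let $t$ be obtained from $v$ by attaching a new root below the
old one. The subtrees of $t$ containing the root are the root itself,
one copy of $e$, two copies of $\ell$, and $t$. Formula (\ref{deltaL})
gives
\begin{equation*}
  \Delta\LL_t=\LL_t\otimes1+\LL_v\otimes\LL_e
  +2\,\LL_e\otimes\LL_\ell+1\otimes\LL_t,
\end{equation*}
and the coproduct of $\FF_t$ is obtained by replacing $\LL$ with
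$\FF$. The trees $t$ and $v$ have two automorphisms, while $e$ and
$\ell$ have one. By (\ref{LG}), it follows that
\begin{equation*}
  \Delta\GG_t=\GG_t\otimes1+\GG_v\otimes\GG_e
  +\GG_e\otimes\GG_\ell+1\otimes\GG_t.
\end{equation*}
Both coproducts agree with those listed in \cite[\S 6.3]{CL}.

\end{document}
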